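# Central leaves degenerate to central streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oort and Viehmann–Wu asked for the closure of a central leaf. For an unramified reductive group over a local field whose residue field has at least four elements, we show that the closure of *every* central leaf contains a minimal leaf of each smaller Newton stratum, under a condition on the two Newton points that is sharp for $\mathrm{GL}_n$. For $p$-divisible groups and for principally polarized abelian varieties we determine, for all $p$, exactly when every leaf of one Newton stratum has the central stream of another in its closure. In particular, the closure of every non-supersingular central leaf of $\mathcal A_g$ contains all superspecial points.

## 1. Introduction

Let $F$ be a non-archimedean local field of any characteristic, with uniformizer $\epsilon$ and residue field $\mathbb F_q$ of characteristic $p$. Let $k\supset\mathbb F_q$ be algebraically closed. Let $L$ be the complete unramified extension of $F$ with residue field $k$, and $\sigma$ its Frobenius. Let $G$ be a connected reductive group over $\mathcal O_F$ and put $K=G(\mathcal O_L)$. The *central leaf* of $x\in G(L)$ is
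$$\mathcal C_x=\{gx\sigma(g)^{-1}:g\in K\}.$$
We study its closure $\overline{\mathcal C_x}$ in the loop group. This problem was raised for abelian varieties by Oort [O2, 6.10] and for loop groups by Viehmann and Wu [VW]; see also [Hi, Problem 1.1].

Every $\sigma$-conjugacy class contains distinguished *minimal* leaves (§2.2). If $G$ is split there is exactly one, the leaf of the fundamental alcoves. For $p$-divisible groups with Newton polygon $\zeta$ it is the *central stream*, the leaf of Oort's minimal group $H(\zeta)$.

### Previous results

The closure of a central stream contains the central streams of all smaller Newton strata. This is due to Harashita [Ha] for $\mathcal A_g$ and to Viehmann [Vi] for fundamental alcoves; see also [HH]. Higuchi [Hi] classified the boundary components of unpolarized central streams. These results use that a central stream is an Ekedahl–Oort stratum, which other leaves are not.

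For other leaves, the only result I know is that of Viehmann and Wu. For $\mathrm{GL}_5$ and minuscule Hodge point, they found by explicit computation that the closure of every leaf contains the fundamental alcoves of all smaller classes.

### New results

Fix a maximal torus and a Borel subgroup $T\subset B$ over $\mathcal O_F$. For classes $[b']\preceq[b]$ with dominant Newton points $\nu_{b'},\nu_b$, write $\nu_b-\nu_{b'}=\sum c_\alpha\alpha^\vee$ in terms of the absolute simple coroots. Put $J=\{\alpha:c_\alpha>0\}$.

**Theorem A.** *Let $q\ge4$ and $[b']\preceq[b]$. Assume*

$(\ast)$ *no root of $G$ is orthogonal to all of $J$.*

*Then for every $x\in[b]$ the closure $\overline{\mathcal C_x}$ contains a minimal leaf of $[b']$. For $G=\mathrm{GL}_n$, condition $(\ast)$ is also necessary for this conclusion.*

There is no restriction on the Hodge point of $x$.

**Corollary B.** *Let $q\geq4$, and let $x$ be non-basic in every $F$-simple factor of $G^{\rm ad}$. Then $\overline{\mathcal C_x}$ contains the length zero element of the connected component of $x$.*

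For Newton polygons $\zeta\preceq\xi$, each edge of $\zeta$ either lies on $\xi$ or has no interior point on $\xi$, by convexity. The *common part* $\xi\cap\zeta$ is the polygon formed by the edges of the first kind. Call a polygon with slopes in $[0,1]$ *rigid* if, after deleting the slopes $0$ and $1$, it is empty or is one edge of length $h$ and slope $1/h$ or $1-1/h$. Equivalently, its minimal Dieudonné module has $a$-number at most $1$.

**Theorem C.** *Let $G=\mathrm{GL}_n$ and $\mu=(1,\dots,1,0,\dots,0)$, with $q$ arbitrary. Let $\zeta\preceq\xi$ be Newton polygons occurring in $K\epsilon^\mu K$. Every central leaf in $K\epsilon^\mu K$ with polygon $\xi$ has $H(\zeta)$ in its closure if and only if $\xi\cap\zeta$ is rigid.*

**Theorem D.** *Let $p$ be arbitrary and let $\zeta\preceq\xi$ be symmetric Newton polygons of height $2g$. Every central leaf of $\mathcal A_{g,k}$ with polygon $\xi$ has the central stream of $\zeta$ in its closure if and only if $\xi\cap\zeta$ is rigid.*

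If $\zeta$ is supersingular and $\xi\neq\zeta$, the common part is empty. Over $\overline{\mathbb F}_p$, prime-to-$p$ Hecke orbits are dense in their central leaves (Chai–Oort; see [DvH, Theorem I] and the discussion following it). This gives:

**Corollary E.** *The closure of every non-supersingular central leaf of $\mathcal A_{g,k}$ contains all superspecial points. So does the closure of the prime-to-$p$ Hecke orbit of every non-supersingular point of $\mathcal A_g(\overline{\mathbb F}_p)$.*

Theorem C shows that the Viehmann–Wu theorem holds for $\mathrm{GL}_n$ exactly when $n\le6$. Indeed, let $\zeta\ne\xi$. A non-rigid common part has length at least $4$. The rest of $\zeta$ then has length at least $3$, because length $2$ forces all common slopes to be $0$ or $1$. For $n\ge7$, a counterexample is
$$\xi=(0^{(n-6)},\tfrac12^{(6)}),\qquad \zeta=(0^{(n-7)},\tfrac13^{(3)},\tfrac12^{(4)}).$$
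Similarly, Theorem D for $\xi=(0,\frac12^{(8)},1)$ and $\zeta=(\frac13^{(3)},\frac12^{(4)},\frac23^{(3)})$, together with [Ha], shows that two leaves in one Newton stratum of $\mathcal A_5$ can have different boundaries.

We do not determine all leaves in $\overline{\mathcal C_x}$. We also do not know whether Theorem A holds for $q=2,3$.

### Method

We construct one degeneration from $[b]$ to $[b']$ over a valuation ring. We then study the set $\mathcal Z$ of limits of all constant lattices in its generic fibre. This set has two symmetries. It is stable under the automorphism group of the special fibre, and a finite torus fixes it pointwise. So the normal closure of that torus fixes every limit, and this forces the limits to be minimal.

The torus computation is modelled on the tame ramification computation of Deligne and Lusztig [DL, §9]. The idea that ramification constrains the reductions of isogenous objects appears in the finiteness theorems of [KLSS] and [Bh].

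## 2. Preliminaries

### 2.1 Notation

For a perfect $k$-algebra $R$, let $W(R)$ be $R[[\epsilon]]$ or the ring of $\mathcal O_F$-Witt vectors, according to the characteristic of $F$. Put $LG(R)=G(W(R)[1/\epsilon])$ and $K(R)=G(W(R))$. Let $I\supset I^+$ be the preimages in $K$ of $B$ and of its unipotent radical. For an algebraically closed field $C\supset k$ put $\mathrm{Fl}(C)=LG(C)/I(C)$.

Let $\Phi$ be the absolute root system, $W_0$ its Weyl group and $X_*=X_*(T)$. We embed $T(R)=X_*\otimes R^\times$ in $I(R)$ by Teichmüller lifts. Frobenius acts on it through the endomorphism $q\sigma$ of $X_*$.

An affine root $a=(\alpha,n)$ has *direction* $\vec a=\alpha$. Put $u_a(c)=u_\alpha(\epsilon^n[c])$, and write $a>0$ if $u_a$ takes values in $I$. For $s\in T(R)$ we have $su_a(c)s^{-1}=u_a(\vec a(s)c)$.

We view $a$ as the function $n-\alpha$ on $X_*\otimes\mathbb R$. The base alcove $\mathfrak a$ has $0$ in its closure. The extended affine Weyl group is $\widetilde W$, and $\dot w\in G(L)$ denotes a lift of $w\in\widetilde W$.

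### 2.2 Straight elements and minimal leaves

For $w\in\widetilde W$ and sufficiently divisible $m$, the affine map $(w\sigma)^m$ is the translation by a vector $m\nu_w$. The dominant conjugate of $\nu_w$ is the Newton point of $\dot w$. One calls $w$ *straight* if $\ell((w\sigma)^m)=m\ell(w)$ for all $m\geq1$. These elements are the fundamental alcoves [Nie]. We use three known facts.

- **(F1)** If $w$ is straight and $C\supset k$ is algebraically closed, then $I(C)\dot wI(C)$ is a single $I(C)$-$\sigma$-conjugacy class [He1, Proposition 4.5], [Zhu, §3].
- **(F2)** If $[b']\preceq[b]$, there are straight elements $w'\le w$ with $\dot w'\in[b']$ and $\dot w\in[b]$ [He2, Theorem B]. This is a statement about $(\widetilde W,\sigma)$, so it does not depend on the characteristic of $F$.
- **(F3)** The $\sigma$-centralizer in $LG(C)$ of an element of $G(L)$ lies in $G(L)$ [RR, §1].

Call $w$ *balanced* if $w\sigma$ permutes the positive affine roots whose direction vanishes on $\nu_w$. A *minimal leaf* is a leaf $\mathcal C_{\dot w}$ with $w$ balanced. By Lang's theorem it does not depend on the lift.

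**Lemma 2.1.** *Straight elements are balanced. If $G$ is split, every $\sigma$-conjugacy class contains exactly one minimal leaf.*

*Proof.* If $w$ is straight, some minimal gallery from $\mathfrak a$ to $\mathfrak a+m\nu_w$ passes through $w\sigma\mathfrak a$. It crosses no wall parallel to $\nu_w$. So $w$ is balanced.

Let $G$ be split and $w$ balanced. Let $\nu$ be the dominant conjugate of $\nu_w$ and $M_\nu$ its centralizer. Let $v\in W_0$ be the shortest element with $v\nu=\nu_w$. It maps positive affine roots of $M_\nu$ to positive affine roots. Hence $v^{-1}wv$ has length zero in the extended affine Weyl group of $M_\nu$.

Two such elements that are $\sigma$-conjugate in $G(L)$ are $\sigma$-conjugate in $M_\nu(L)$, since a conjugating element centralizes $\nu$. They then have the same class in $\pi_1(M_\nu)$, so they are equal. ∎

For $\mathrm{GL}_n$ we regard $x$ as the lattice $\mathcal O_L^n$ in the isocrystal $(L^n,\phi=x\sigma)$. The minimal lattice $H(\zeta)$ has one summand for each edge of $\zeta$. For an edge of length $h$ and slope $d/h$, this summand is spanned by $f_0,\dots,f_{h-1}$, where $f_{i+h}=\epsilon f_i$ and $\phi f_i=f_{i+d}$.

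### 2.3 Reduction

Let $V\supset k$ be a valuation ring with algebraically closed fraction field $C$ and residue field $\kappa$. A bar denotes reduction $LG(V)\to LG(\kappa)$. We have
$$LG(C)=LG(V)\,I(C),\qquad LG(V)\cap I(C)=I(V).\tag{2.1}$$
The second equality follows from $W(V)[1/\epsilon]\cap W(C)=W(V)$.

For the first, let $s$ be a simple affine reflection with root $a$ and parahoric subgroup $P_s$. The projective line $P_s(C)/I(C)$ is covered by the points $u_a(c)\dot s$ and $u_{-a}(c)$ with $c\in V$. Hence $P_s(C)=P_s(V)I(C)$. Now use the Bruhat decomposition and induction on length.

By (2.1) there is an $LG(V)$-equivariant map $\mathrm{red}:\mathrm{Fl}(C)\to\mathrm{Fl}(\kappa)$.

We also use the valuative description of closures. A point $x'\in G(L)$ lies in $\overline{\mathcal C_x}$ if and only if, for some such $V$, there is $y\in LG(V)$ that is $K(C)$-$\sigma$-conjugate to $x$ and has $\bar y=x'$.

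For "if", a regular function vanishing on $\mathcal C_x$ vanishes at $y$, hence at $\bar y$. For "only if", let $C$ be an algebraic closure of the function field of the integral scheme $K$. Take $V\subset C$ dominating the local ring of $\overline{\mathcal C_x}$ at $x'$.

## 3. One degeneration for all leaves

Fix $[b']\preceq[b]$, and choose $w'\le w$ as in (F2). Choose a reduced expression $w=s_1\cdots s_\ell\tau$ with $\ell(\tau)=0$. Choose $D\subset\{1,\dots,\ell\}$ such that deleting the letters in $D$ gives a reduced expression for $w'$. Let $a_j$ be the simple affine root of $s_j$.

By the usual identity in $\mathrm{SL}_2$, we can choose the lifts $\dot s_j$ so that
$$u_{-a_j}(c)\in I^+\,\vec a_j^{\,\vee}(c)^{-1}\dot s_j\,I^+\qquad(c\ne0).\tag{3.1}$$
Let $\dot w$ and $\dot w'$ be the corresponding products of lifts.

Choose positive real numbers $e_d$ $(d\in D)$ that are linearly independent over $\mathbb Q$, and put $\Gamma=\bigoplus\mathbb Qe_d$. Let $C_0=k((t^\Gamma))$ be the Hahn series field. It is complete and algebraically closed. Let $V_0$ be its valuation ring and $t_d=t^{e_d}$. Put
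$$x_j(c)=\begin{cases}u_{-a_j}(c)&j\in D,\\ u_{a_j}(c)\dot s_j&j\notin D,\end{cases}
\qquad y_0=x_1(t_1)\cdots x_\ell(t_\ell)\,\dot\tau\in LG(V_0),$$
where $t_j=0$ for $j\notin D$. Then $\bar y_0=\dot w'$ and $y_0\in I(C_0)\dot wI(C_0)$. By (F1),
$$y_0=g\dot w\sigma(g)^{-1}\quad\text{for some }g\in I(C_0).$$
Define
$$\mathcal Z=\mathrm{red}\bigl(g\cdot\mathrm{Fl}(k)\bigr)\subset\mathrm{Fl}(k).$$

**Lemma 3.1.** *For every $x\in[b]$ there is a point of $\mathcal Z$ with the following property. For any representative $z\in G(L)$ of it, $z^{-1}\dot w'\sigma(z)$ is the reduction of an element $y\in LG(V_0)$ that is $I(C_0)$-$\sigma$-conjugate to $x$. In particular $z^{-1}\dot w'\sigma(z)\in\overline{\mathcal C_x}$.*

*Proof.* Write $x=h^{-1}\dot w\sigma(h)$ with $h\in G(L)$. By (2.1), $gh=g_1i$ with $g_1\in LG(V_0)$ and $i\in I(C_0)$. The required point is $\bar g_1I$. After multiplying $g_1$ on the right by an element of $I(k)$, we may assume $\bar g_1=z$. Take $y=g_1^{-1}y_0\sigma(g_1)=ix\sigma(i)^{-1}$. ∎

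The same formula defines $\mathcal Z(y)\subset\mathrm{Fl}(\kappa)$ for any $V$ as in §2.3 and any $y\in LG(V)$ that is $\sigma$-conjugate to $\dot w$ over $C$. By (F3), it does not depend on the conjugating element. Hence it is compatible with embeddings of valued fields over $k$, and
$$\mathcal Z(hy\sigma(h)^{-1})=\bar h\,\mathcal Z(y)\qquad(h\in LG(V)).\tag{3.2}$$

## 4. Two symmetries of $\mathcal Z$

### 4.1 Automorphisms of the special fibre

Let $I_{w'}=\{j\in I(k):j\dot w'\sigma(j)^{-1}=\dot w'\}$.

**Proposition 4.1.** *The set $\mathcal Z$ is stable under $I_{w'}$.*

*Proof.* Let $\kappa$ be algebraically closed of infinite transcendence degree over $k$. Let $V$ be the valuation ring of $C=\kappa((t^\Gamma))$. Let $\mathcal Y$ be the set of elements
$$y=x_1(c_1)\cdots x_\ell(c_\ell)\,\dot\tau\,i$$
with $c_j\in V$, $i\in I(V)$ and $\mathrm{val}(c_d)=e_d$ for $d\in D$. It contains $y_0$.

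*Step 1: $\mathcal Y$ is stable under left and right multiplication by $I(V)$.* Right multiplication is clear. An element $i_0\in I(V)$ acts on $P_{s_j}/I$ through a Borel subgroup. In the chart $x_j$ it acts by $c\mapsto uc+v$ if $j\notin D$, and by $c\mapsto c/(u+vc)$ if $j\in D$. Here $u\in V^\times$ and $v\in V$.

So by (2.1), $i_0x_j(c_j)=x_j(c_j')i_1$ with $c_j'\in V$ and $i_1\in I(V)$. For $j\in D$ we have $\mathrm{val}(c_j')=\mathrm{val}(c_j)$. Repeat this from left to right.

*Step 2: generic elements.* The Iwahori factorization and Teichmüller expansions identify $I$ with the perfection of $T\times\mathbb A^\infty$. The *free coordinates* of $y\in\mathcal Y$ are the $c_j$ with $j\notin D$, together with the coordinates of $i$.

Since the expression for $w'$ is reduced, the residues of the free coordinates parametrize $I(\kappa)\dot w'I(\kappa)$ bijectively. In particular they depend only on $\bar y$. Call $\bar y$ *generic* if these residues are algebraically independent over $k$.

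We claim that if $y_1,y_2\in\mathcal Y$ have the same generic reduction, then $\mathcal Z(y_1)=\mathcal Z(y_2)$.

Let $E_i\subset C$ be the field generated over $k$ by all coordinates of $y_i$. The $e_d$ are linearly independent, and the residues of the free coordinates are algebraically independent. So the valuation of a nonzero polynomial in the coordinates is the least valuation of its monomials. Thus the coordinates are algebraically independent, and the residue field of $E_i$ is generated by the residues of the free coordinates. Matching coordinates gives an isomorphism of valued fields $E_1\to E_2$. It is the identity on their common residue field in $\kappa$.

This isomorphism extends to an isomorphism of valued fields between the algebraic closures of $E_1$ and $E_2$ in $C$. The decomposition group surjects onto the automorphism group of the residue extension. So we can choose the extension to be the identity on residue fields. It maps $y_1$ to $y_2$. By (F1), $\mathcal Z(y_i)$ can be computed over the algebraic closure of $E_i$. The claim follows.

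*Step 3.* By (F1) there is $h\in I(\kappa)$ such that $h\dot w'\sigma(h)^{-1}$ is generic. For $j\in I_{w'}$, the elements $hy_0\sigma(h)^{-1}$ and $hjy_0\sigma(hj)^{-1}$ lie in $\mathcal Y$ and have this same reduction. Step 2 and (3.2) give $h\mathcal Z=hj\mathcal Z$. ∎

### 4.2 A torus fixing $\mathcal Z$ pointwise

Let $A$ and $A'$ be the linear parts of $w\sigma$ and $w'\sigma$. They are automorphisms of $X_*$ of finite order. For $d\in D$, define:

- $\beta_d$, the direction of $s_1\cdots s_{d-1}a_d$;
- $\gamma_d$, the direction of $\bigl(\prod_{j<d,\,j\notin D}s_j\bigr)a_d$.

Put $R=\prod_{d\in D}s_{\gamma_d}$ and $R_d=\prod_{d'\in D,\,d'<d}s_{\gamma_{d'}}$, with factors in increasing order. Then
$$A=RA',\qquad \beta_d=R_d\gamma_d,\qquad (1-R)\delta=\sum_{d\in D}\langle\gamma_d,\delta\rangle\beta_d^\vee\quad(\delta\in X_*\otimes\mathbb Q).\tag{4.1}$$
The last identity is a telescoping sum. By unitriangularity, the $\beta_d^\vee$ and the $\gamma_d^\vee$ generate the same lattice $Y$. This lattice is stable under $R$.

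Fix a homomorphism $\iota:\mathbb Q\to k^\times$ with kernel $\mathbb Z[1/p]$. It induces $\iota:X_*\otimes\mathbb Q\to T(k)$. For $\eta\in X_*$ put
$$\mathbf s(\eta)=\iota\bigl((1-qA')^{-1}\eta\bigr).$$
This element is fixed by $qA'$, so it lies in $I_{w'}$.

**Proposition 4.2.** *The group $\mathbf s(Y)$ fixes every point of $\mathcal Z$.*

*Proof.* We first compute the image $\theta\in T(C_0)$ of $g$. By (3.1) and additivity of lengths,
$$y_0\in I^+\Bigl(\prod_d\beta_d^\vee(t_d)^{-1}\Bigr)\dot w\,I^+.$$
Comparing with $y_0=g\dot w\sigma(g)^{-1}$ gives $(1-qA)\theta=\prod_d\beta_d^\vee(t_d)^{-1}$. The kernel of $1-qA$ on $T(C_0)$ is finite, so it lies in $T(k)$. Therefore
$$\theta\in T(k)\,t^\lambda,\qquad \lambda=-\sum_d(1-qA)^{-1}\beta_d^\vee\otimes e_d\in X_*\otimes\Gamma.$$

A character $\psi:\Gamma\to k^\times$ defines an automorphism $\psi_*$ of $C_0$ by
$$\sum c_et^e\mapsto\sum\psi(e)c_et^e.$$
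It preserves the valuation, and it is trivial on $k$ and on the residue field. Let $\mathcal G$ be the group of pairs $(s,\psi)\in T(k)\times\mathrm{Hom}(\Gamma,k^\times)$ satisfying
$$(qA')s=s,\qquad\psi(e_d)=\gamma_d(s)\ \ (d\in D),\qquad s\,\psi(\lambda)=1.\tag{4.2}$$

The first two conditions give $s^{-1}y_0\sigma(s)=\psi_*(y_0)$. By (F3), the element $j(s,\psi)=g^{-1}s\,\psi_*(g)$ lies in $I(k)$. By the third condition it lies in $I^+(k)$. Since $\psi_*$ fixes $I(k)$, the map $j:\mathcal G\to I^+(k)$ is a homomorphism.

Now $\mathcal G$ is the kernel of a homomorphism of $\mathbb Z[1/p]$-modules, so it is $p$-divisible. The group $I^+(k)$ is an inverse limit of groups of finite $p$-power exponent. Hence $j$ is trivial, that is, $g=s\,\psi_*(g)$. For $h\in\mathrm{Fl}(k)$ and $(s,\psi)\in\mathcal G$ we obtain
$$\mathrm{red}(gh)=s\cdot\mathrm{red}(\psi_*(gh))=s\cdot\mathrm{red}(gh).$$

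It remains to find a suitable $\psi$ when $s=\mathbf s(\eta)$ with $\eta\in Y$. Put $\delta=(1-qA')^{-1}\eta$. By (4.1),
$$(1-qA)\delta=(1-R)\delta+R\eta=\sum_dr_d\beta_d^\vee\quad\text{with }r_d\in\langle\gamma_d,\delta\rangle+\mathbb Z.$$
Define $\psi(\sum m_de_d)=\iota(\sum m_dr_d)$ for $m_d\in\mathbb Q$. Then $\psi(e_d)=\gamma_d(s)$ and $\psi(\lambda)=\iota(-\delta)=s^{-1}$. So (4.2) holds. ∎

## 5. The torus is large

Let $\alpha\notin J$ be a simple root with $\langle\alpha,\nu_{b'}\rangle=0$. Then
$$0\le\langle\alpha,\nu_b\rangle=\sum_{\beta\in J}c_\beta\langle\alpha,\beta^\vee\rangle,$$
and every term of the sum is at most $0$. Hence:
$$\text{a simple root vanishing on $\nu_{b'}$ lies in $J$ or is orthogonal to $J$.}\tag{5.1}$$

Put $\nu=\nu_w$ and $\nu'=\nu_{w'}$. Choose $v\in W_0$ with $\nu'=v\nu_{b'}$, and let $\Psi=v(\Phi\cap\mathbb ZJ)$. By (5.1), $\Psi$ does not depend on $v$. It is stable under $A'$, because $\sigma J=J$ and $A'v\sigma^{-1}$ is another choice of $v$. Define
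$$S=\mathbf s(\mathbb Z\Psi^\vee)\subset T(k).$$

**Proposition 5.1.** *We have $S\subset\mathbf s(Y)$. Hence $S$ fixes $\mathcal Z$ pointwise.*

*Proof.* Let $W_\Theta$ be the group generated by the reflections in all the roots $A'^i\gamma_d$. Let $\Theta\subset\Phi$ be the union of the $W_\Theta$-orbits of these roots. It is a root system, and its coroot lattice is $\sum_iA'^iY$.

We have $\mathbf s(A'\eta)^q=\mathbf s(\eta)$, and both elements have order prime to $p$. So they generate the same group. Thus $\mathbf s(\mathbb Z\Theta^\vee)=\mathbf s(Y)$, and it suffices to prove $\Psi\subset\Theta$.

Take $m$ sufficiently divisible. By straightness, expanding $(w\sigma)^m$ gives a reduced word for the translation by $m\nu$. Deleting the $m$ copies of $D$ gives a reduced word for the translation by $m\nu'$. Consider the two corresponding minimal galleries.

*Step 1: counting walls.* A deleted letter crosses a wall with direction in $\Theta$. For a retained letter, the directions of the walls crossed in the two galleries differ by an element of $W_\Theta$. So both galleries cross the same number of walls with direction outside $\Theta$. This says
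$$\sum_{\alpha\notin\Theta}|\langle\alpha,\nu\rangle|=\sum_{\alpha\notin\Theta}|\langle\alpha,\nu'\rangle|.\tag{5.2}$$

*Step 2: $\nu'$ lies in the convex hull $P$ of $W_\Theta\nu$.* Consider the affine Weyl group of $\Theta$, with base alcove $\mathfrak a_\Theta\supset\mathfrak a$. The $\Theta$-walls crossed by the first gallery give a reduced word for an element $x$ of this group, with $\mathfrak a+m\nu\subset x\mathfrak a_\Theta$.

In any Coxeter group, deleting letters from a word multiplies it on the left by the ordered product of the reflections in the corresponding walls. Let $\rho$ be this product for our deleted letters. Applying the statement in both groups gives $m\nu'=\rho(m\nu)$ and $\rho x\le x$.

By the definition of the Bruhat order, $m\nu'$ is obtained from $m\nu$ by successive reflections in $\Theta$-walls. Each of these walls weakly separates the current point $u$ from $\mathfrak a_\Theta$, and hence from $0$. A reflection in such a wall, with direction $\alpha$, sends $u$ into the segment $[u,s_\alpha u]$. Thus $\nu'\in P$.

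*Step 3: the face containing $\nu'$.* Let $Q$ be the face of $P$ that has $\nu'$ in its relative interior. Write $\nu'$ as a convex combination of all vertices of $Q$ with positive coefficients. The function in (5.2) is $W_\Theta$-invariant. So (5.2) and the triangle inequality show that no root outside $\Theta$ changes sign on $Q$.

Choose $\omega$ such that $Q$ is the locus in $P$ where $(\omega,\cdot)$ is maximal, for a $W_0$-invariant inner product. The vertices of $Q$ are the points of $W_\Theta\nu$ that share a closed $\Theta$-chamber with $\omega$. They form one orbit under the Weyl group of $\Theta\cap\omega^\perp$.

Let $\Theta_1$ be the union of the irreducible components of $\Theta\cap\omega^\perp$ that do not vanish identically on $Q$. Then:

- the vertices of $Q$ form one orbit under the Weyl group of $\Theta_1$;
- the direction space of $Q$ is spanned by $\Theta_1^\vee$;
- no root in $\Phi\setminus\Theta_1$ changes sign on $Q$.

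Let $c$ be the average of the vertices of $Q$. The roots vanishing at $c$ are those in $\Theta_1$ and those vanishing on all of $Q$. The latter are orthogonal to $\Theta_1$. So $\Theta_1$ is a union of irreducible components of $\Phi\cap c^\perp$.

No root has strictly opposite signs at $c$ and $\nu'$. Choose a positive system of $\Phi$ for which both points are dominant. Then $\Theta_1$ is the subsystem spanned by a set of simple roots. The $\Theta_1$-dominant vertex $\nu^+$ of $Q$ is dominant, so it is the dominant conjugate of $\nu$. Since $\nu^+-\nu'$ lies in the span of $\Theta_1^\vee$, the definition of $\Psi$ gives $\Psi\subset\Theta_1\subset\Theta$. ∎

## 6. Minimality of the limits

Let $\Psi_0=\{\alpha\in\Psi:\langle\alpha,\nu'\rangle=0\}$. Let $M\supset T$ be the Levi subgroup of $G_L$ with root system $\Psi_0$. Let $\Phi_S$ be the set of roots that are trivial on $S$.

**Proposition 6.1.** *Assume that for each $\alpha\in\Phi_S\setminus\Psi_0$ the root group of $\alpha$ commutes with $M^{\rm der}$. Then every point of $\mathcal Z$ has the form $\mathbf u\dot zI$ with $z\in\widetilde W$, where:*

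1. *$\mathbf u$ is a product of elements $u_a(c)$ with $a>0$ and $\vec a\in\Phi_S$;*
2. *$z^{-1}a>0$ for every $a>0$ with $\vec a\in\Psi_0\setminus\Phi_S$.*

*Proof.* A point of $I\dot zI/I$ is uniquely of the form $\prod u_a(c_a)\dot zI$. The product runs over the $a>0$ with $z^{-1}a<0$, ordered by a reduced word for $z$. An element $s\in S$ multiplies $c_a$ by $\vec a(s)$. So Proposition 5.1 gives (1).

For (2), recall that $w'\sigma$ permutes the positive affine roots of $M$, by Lemma 2.1. Let $\mathbf x$ be a point lying over the barycentre of the base alcove of $M^{\rm ad}$. Let $M_r$ $(r>0)$ be the Moy–Prasad filtration of $M(L)$ at $\mathbf x$. These groups lie in $I^+$, and they are stable under $\phi'=\mathrm{Ad}(\dot w')\circ\sigma$.

The quotient $M_r/M_{r+}$ is a $k$-vector space. It has one coordinate for each affine root $a$ of $M$ with $a(\mathbf x)=r$, and possibly a toral part. The group $I^+\cap M(L)$ acts trivially on it by conjugation.

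Fix $a$ as in (2), and put $r=a(\mathbf x)$. The map $\phi'$ is bijective and semilinear on $M_r/M_{r+}$, so its fixed vectors span this space. By Lang's theorem they lift to fixed elements of $M_r$. Hence there is $j\in M_r\cap I_{w'}$ with nonzero $a$-coordinate. Choose $s\in S$ with $\vec a(s)\ne1$. Then
$$c=s^{-1}j^{-1}sj\in M_r\cap M^{\rm der}(L)$$
has nonzero $a$-coordinate.

By Propositions 4.1 and 5.1, $c$ fixes $\mathbf u\dot zI$. Each factor of $\mathbf u$ either lies in $I^+\cap M(L)$ or commutes with $M^{\rm der}$. So $\mathbf u^{-1}c\,\mathbf u$ lies in $M_r\cap\dot zI\dot z^{-1}$ and has nonzero $a$-coordinate. The Iwahori factorization of $\dot zI\dot z^{-1}$ now gives $z^{-1}a>0$. ∎

**Proof of Theorem A, sufficiency.** We first show that $\Phi_S$ is empty. Let $\alpha\in\Phi$. By $(\ast)$ there is $\gamma\in\Psi$ with $\langle\alpha,\gamma^\vee\rangle\in\{\pm1,\pm2\}$. In a component of type $G_2$ this holds because every root has an orthogonal root, so $\Psi$ contains the whole component and we can take $\gamma=\alpha$.

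Choose $m$ with $A'^m=1$, and put $n_i=\langle\alpha,A'^i\gamma^\vee\rangle$. Then
$$\alpha(\mathbf s(\gamma^\vee))=\iota\Bigl(\frac{N}{1-q^m}\Bigr),\qquad N=\sum_{i=0}^{m-1}n_iq^i.$$
We have $|n_i|\le3\le q-1$ and $0<|n_0|<q-1$. Therefore $0<|N|<q^m-1$, and $\alpha$ is nontrivial on $S$.

By $(\ast)$ and (5.1), $\Psi_0$ consists of all roots vanishing on $\nu'$. By Proposition 6.1, every point of $\mathcal Z$ is of the form $\dot zI$, where $z^{-1}$ preserves the sign of each affine root with direction in $\Psi_0$. Since $w'$ is balanced, so is $z^{-1}w'\sigma(z)$. Lemma 3.1 completes the proof. ∎

The necessity of $(\ast)$ for $\mathrm{GL}_n$ is proved in §8.

**Proof of Corollary B.** Let $[b]=[x]$, and let $[b']\preceq[b]$ be basic. Then $\nu_b-\nu_{b'}$ is dominant and nonzero in every irreducible component of $\Phi$. So $J$ contains all simple roots, and $(\ast)$ holds. A balanced element with central Newton point has length zero. It lies in the component of $x$, because $\overline{\mathcal C_x}$ is connected. ∎

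## 7. Linear and symplectic groups for all $q$

Let $G$ be $\mathrm{GL}_n$ or $\mathrm{GSp}_n$, with $B$ upper triangular. Let $\varepsilon_1,\dots,\varepsilon_n$ be the weights of the standard representation. In the symplectic case put $i^*=n+1-i$. In both cases the roots are the $\varepsilon_i-\varepsilon_j$ with $i\neq j$.

Suppose that the polygons $\xi,\zeta$ of $[b],[b']$ have slopes in $[0,1]$, and are symmetric in the symplectic case. Let $\zeta_{\rm mov}$ be $\zeta$ with the common part removed.

**Proposition 7.1.** *For every $zI\in\mathcal Z$, the lattice $z\mathcal O_L^n$ in $(L^n,\dot w'\sigma)$ is the direct sum of $H(\zeta_{\rm mov})$ and a lattice with polygon $\xi\cap\zeta$.*

*Proof.* Give the index $i$ the slope $\langle\varepsilon_i,\nu'\rangle$. Call $i$ *moving* if this is a slope of $\zeta_{\rm mov}$. By the definition of $J$, the set $\Psi_0$ consists of the roots $\varepsilon_i-\varepsilon_j$ with $i,j$ moving and of equal slope.

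Moving slopes lie strictly between the extreme slopes of $\xi$, so they are not integers. Hence the $A'$-orbit $O$ of a moving index $i$ has size $h\ge2$. There are two cases.

*Case 1: $G=\mathrm{GL}_n$, or $O\ne O^*$.* Take $\gamma=\varepsilon_i-\varepsilon_{A'i}\in\Psi_0$. We compute $\mathbf s(\gamma^\vee)$ from
$$(1-qA')^{-1}\gamma^\vee=(1-q^h)^{-1}\sum_{0\le l<h}q^lA'^l\gamma^\vee.$$
Its eigenvalues on $O$ are $\omega,\omega^q,\dots,\omega^{q^{h-1}}$, where $\omega$ has order $m=1+q+\dots+q^{h-1}$. In the symplectic case its eigenvalues on $O^*$ are the inverses. All other eigenvalues are $1$.

The eigenvalues on $O$ are distinct and different from $1$. A coincidence between $O$ and $O^*$ requires $m\mid q^l+1$ for some $0\le l<h$. This forces $h=2$ and $l=1$. In that event the slope is $\frac12$, and the two indices are not of the form $j,j^*$.

*Case 2: $O=O^*$.* Write $h=2d$ and take $\gamma=\varepsilon_i-\varepsilon_{i^*}\in\Psi_0$. Since $A'^d\gamma^\vee=-\gamma^\vee$, the eigenvalues of $\mathbf s(\gamma^\vee)$ on $O$ are $\omega^{\pm q^l}$ for $0\le l<d$, where $\omega$ has order $q^d+1$. They are distinct and different from $1$. All other eigenvalues are $1$.

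So a root in $\Phi_S$ either involves no moving index, or is a short root of the moving symplectic block of slope $\frac12$. Proposition 6.1 therefore applies. Write the point as $\mathbf u\dot zI$ as in that proposition, and write $\dot z\mathcal O_L^n=\bigoplus_i\epsilon^{\lambda_i}\mathcal O_L$.

By 6.1(2), for moving indices $i<j$ of equal slope,
$$0\le\lambda_j-\lambda_i\le1,\tag{7.1}$$
except possibly for the short roots just mentioned. In the symplectic case, $e=\lambda_i+\lambda_{i^*}$ is independent of $i$. So in the block of slope $\frac12$, (7.1) for the long roots gives $\lambda_i=\lfloor e/2\rfloor$ and $\lambda_{i^*}=\lceil e/2\rceil$ for $i<i^*$. Thus (7.1) holds without exception.

In each moving isoclinic block, the lattice is therefore a member of the standard lattice chain. The factors of $\mathbf u$ either preserve these lattices or act only on the non-moving coordinates. Since $w'$ is balanced, it shifts the standard chain of each block. So these lattices are minimal. ∎

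**Proof of Theorem C, sufficiency.** The limit given by Lemma 3.1 lies in the closed set $K\epsilon^\mu K$, so it is a Dieudonné module. A rigid polygon admits only one Dieudonné module, because its local-local part is zero or has dimension or codimension one. By Proposition 7.1, the limit is $H(\zeta)$. ∎

## 8. The obstruction

Let $V,C,\kappa$ be as in §2.3, and put $\mathcal B=W(V)[1/\epsilon]$. An *isocrystal over $V$* is a finite projective $\mathcal B$-module $\mathcal N$ with a $\sigma$-linear bijection $\phi$. Its generic and special fibres are $\mathcal N_C$ and $\mathcal N_\kappa$.

The next lemma also holds, with the same proof, for $\sigma^h$ in place of $\sigma$.

**Lemma 8.1.**

(a) *If all generic slopes are $\le0$, then $\phi-1$ is surjective on $\mathcal N$, and $\mathcal N_C^{\phi=1}\subset\mathcal N$.*

(b) *If all generic slopes are $\ge0$, then $\mathcal N^{\phi=1}\to\mathcal N_\kappa^{\phi=1}$ is bijective. Every nonzero fixed vector generates a direct summand of $\mathcal N$.*

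*Proof.* Let $\psi=\phi^{-1}$ in (a) and $\psi=\phi$ in (b). Add a complement to make the module free, and extend $\psi$ by zero. The generic fibre has a $\psi$-stable lattice. By (2.1), this lattice has a basis that is also a $\mathcal B$-basis. The matrix of $\psi$ in this basis has entries in $\mathcal B\cap W(C)=W(V)$.

After scaling by a power of $\epsilon$, we solve $v-\psi v=c$ one $\epsilon$-adic digit at a time.

In (a), after taking $q$-th powers, each digit satisfies a system $v_i^q=\sum_jP_{ij}v_j+c_i$ with coefficients in $V$. This defines a finite free $V$-scheme. It has a $C$-point, and all its $C$-points are $V$-points. This proves (a).

In (b), each digit satisfies a system $v_i=\sum_jP_{ij}v_j^q+c_i$. This defines an étale $V$-scheme. Since $V$ is henselian, its $V$-points correspond bijectively to its $\kappa$-points. This gives the bijection. It also shows that the first nonzero digit of a fixed vector has nonzero reduction. So the vector is unimodular. ∎

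The following lemma is a variant of Katz's Hodge–Newton argument [Ka].

**Lemma 8.2.** *Suppose that a vertex $(i,d)$ of the special Newton polygon lies on the generic one. Then $\mathcal N=\mathcal N_1\oplus\mathcal N_2$ as isocrystals, where $\mathcal N_1$ has the $i$ smallest slopes in both fibres.*

*Proof.* We may assume $0<i<\operatorname{rk}\mathcal N$. Let $\bar\omega$ generate the determinant of the part of $\mathcal N_\kappa$ with the $i$ smallest slopes, with $\phi\bar\omega=\epsilon^d\bar\omega$. Apply Lemma 8.1(b) to $(\bigwedge^i\mathcal N,\epsilon^{-d}\phi)$. This lifts $\bar\omega$ to a unimodular vector $\omega$ with $\phi\omega=\epsilon^d\omega$.

Consider the image of $\omega\otimes\omega$ under the Plücker map to $\bigwedge^{i-1}\mathcal N\otimes\bigwedge^{i+1}\mathcal N$. It is fixed by $\epsilon^{-2d}\phi$ and has reduction zero. By convexity, the generic slopes of $\epsilon^{-2d}\phi$ on this module are $\ge0$. So the image is zero, by Lemma 8.1(b).

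Thus $\omega$ defines a $\phi$-stable direct summand $\mathcal N_1$ of rank $i$. Its generic slopes have sum $d$, so they are the $i$ smallest. Hence $\mathrm{Hom}(\mathcal N/\mathcal N_1,\mathcal N_1)$ has generic slopes $\le0$. By Lemma 8.1(a), a linear section of $\mathcal N\to\mathcal N/\mathcal N_1$ can be corrected so that it commutes with $\phi$. ∎

Let $\Sigma$ be the set of slopes of $\xi\cap\zeta$. Let $N$ be an isocrystal over $k$ with polygon $\xi$. Write $N=N_\Sigma\oplus N'$, where $N_\Sigma$ is the part with slopes in $\Sigma$. A *subquotient* of a lattice means the induced lattice in a subquotient isocrystal.

**Proposition 8.3.** *Let $\Lambda=\Lambda_\Sigma\oplus\Lambda'$ be a sum of lattices in $N_\Sigma$ and $N'$. In any specialization of $\Lambda$ with polygon $\zeta$, the part with slopes in $\Sigma$ is a direct summand. It is isomorphic to the base change of a subquotient of $\Lambda_\Sigma$.*

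*Proof.* A specialization is given by an isocrystal $\mathcal N$ over $V$ with $\mathcal N_C=N\otimes W(C)$. The special lattice is the reduction of the free $W(V)$-module $\mathcal N\cap(\Lambda\otimes W(C))$.

Split $\mathcal N=\bigoplus\mathcal N_r$ by Lemma 8.2 at all vertices of $\zeta$ lying on $\xi$. The projectors commute with $\phi$, so they come from a decomposition $N=\bigoplus N_r$. Let $N_r^-$ and $N_r^+$ be the parts of $N_r$ of smallest and of largest slope. There are two kinds of blocks.

- In a *common* block, both fibres are isoclinic of the same slope. Apply Lemma 8.1(a) to normalized powers of $\phi$ on the block and on its dual. This gives $\mathcal N_r=N_r\otimes_L\mathcal B$.
- In a *moving* block, all special slopes lie strictly between the slopes of $N_r^-$ and $N_r^+$.

The space $\mathrm{Hom}_L(N_r^-,N_s^+)$ is the part of $\mathrm{Hom}_L(N_r,N_s)$ of largest slope, say $d/h$. It is spanned by vectors $f$ with $\phi^hf=\epsilon^df$. By Lemma 8.1(a), these vectors lie in $\mathrm{Hom}(\mathcal N_r,\mathcal N_s)$. If $r$ or $s$ is moving, then $d/h$ exceeds every special slope of this module. In that case their reductions vanish.

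Now write $N_\Sigma=N^+\oplus N^c\oplus N^-$. Here $N^c$ is the sum of the common blocks, and $N^\pm$ is the sum of the $N_r^\pm$ that belong to moving blocks and have slope in $\Sigma$. This exhausts $N_\Sigma$, since a slope occurring in two blocks is extreme in both.

Consider the flag $N^+\subset N^+\oplus N^c\subset N_\Sigma$. Some $u$ in the unipotent radical of its stabilizer maps $\Lambda_\Sigma$ to its associated graded $\Lambda^+\oplus\Lambda^c\oplus\Lambda^-$. Extend $u$ by the identity on $N'$. Then $u-1$ is a sum of maps $N_r^-\to N_s^+$ with $r$ or $s$ moving. So $u\in\mathrm{GL}(\mathcal N)$ and $\bar u=1$.

Therefore $\Lambda$ and $u\Lambda$ have the same special lattice. But $u\Lambda$ is the direct sum of $\Lambda^c$ and a lattice in the moving blocks. The summand $\Lambda^c$ specializes to $\Lambda^c\otimes W(\kappa)$. The special slopes of the moving blocks are not in $\Sigma$. ∎

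**Proof of Theorem C, necessity.** Choose a cyclic vector $v$ of $N_\Sigma$. Let $\Lambda_\Sigma=\mathcal O_L[\phi,\epsilon\phi^{-1}]v$, and let $\Lambda'$ be any Dieudonné lattice in $N'$.

The $a$-number of a Dieudonné lattice $\Lambda$ is the dimension of $\Lambda/(\phi\Lambda+\epsilon\phi^{-1}\Lambda)$. It is also the dimension of the common kernel of $\phi$ and $\epsilon\phi^{-1}$ on $\Lambda/\epsilon\Lambda$. So it does not increase on passing to subquotients.

We have $a(\Lambda_\Sigma)\le1$. If $\Lambda_\Sigma\oplus\Lambda'$ specializes to $H(\zeta)$, then Proposition 8.3 gives $a(H(\xi\cap\zeta))\le1$. So $\xi\cap\zeta$ is rigid. ∎

**Proof of Theorem A, necessity for $\mathrm{GL}_n$.** Condition $(\ast)$ fails exactly when $\xi\cap\zeta$ has length at least $2$. Assume this. Choose $c$ so that $\psi=\epsilon^c\phi$ has all slopes $\ge1$. Let $\Lambda_\Sigma=\mathcal O_L[\psi]v$ for a cyclic vector $v$, and let $\Lambda'$ be arbitrary.

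Modulo $\epsilon$, the map $\psi$ has corank at most $1$ on $\Lambda_\Sigma$, and hence on each subquotient. On $H(\xi\cap\zeta)$ it is zero modulo $\epsilon$, so it has corank at least $2$. By Proposition 8.3, $\Lambda_\Sigma\oplus\Lambda'$ does not specialize to $H(\zeta)$. ∎

## 9. Abelian varieties: proof of Theorem D

Take $F=\mathbb Q_p$ and $G=\mathrm{GSp}_{2g}$.

**Necessity.** Every symmetric Newton polygon is realized by a principally polarized abelian variety with $a$-number at most $1$ [O1, Theorem 4.1]. Choose $X=X_\Sigma\times X_1$ with polygon $\xi$, where $X_\Sigma$ carries the slopes in $\Sigma$ and $a(X_\Sigma)\le1$.

Suppose that the closure of the leaf of $X$ meets the central stream of $\zeta$. We then get an abelian scheme over some $V$ whose Dieudonné module specializes that of $X$ to $H(\zeta)$. As in §8, $\xi\cap\zeta$ is rigid.

**Sufficiency.** Let $X$ have polygon $\xi$, and let $X'$ be any point of the central stream of $\zeta$. Let $x,x'\in G(L)$ be their Frobenius matrices in symplectic bases. Both have multiplier $p$.

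By Lemma 3.1, Proposition 7.1 and rigidity, there is $y=ix\sigma(i)^{-1}\in LG(V_0)$, with $i\in K(C_0)$, whose reduction has Dieudonné module $H(\zeta)$. Lemma 8.1(a) in rank one shows that the multiplier of $i$ lies in $W(V_0)^\times$. So after $\sigma$-conjugating by $K(V_0)$, we may assume $i\in\mathrm{Sp}_{2g}(W(C_0))$. The principal quasi-polarization on $H(\zeta)$ is unique up to isomorphism [O2, Proposition 3.7]. So we may also assume $\bar y=x'$.

The lattice $yW(V_0)^{2g}$ is determined by its generic fibre. It is therefore the preimage of a Lagrangian direct summand of $V_0^{2g}$. Hence $y=h_1x'h_2$ with $h_1,h_2\in\mathrm{Sp}_{2g}(W(V_0))$ and $\bar h_1=\bar h_2=1$. After $\sigma$-conjugating by $\sigma^{-1}(h_2)$, we have $y=hx'$ with $\bar h=1$.

Apply Vasiu's boundedness theorem [Va, Main Theorem A] over $C_0$. It gives an $n$ such that $h'y$ is $\mathrm{Sp}_{2g}(W(C_0))$-$\sigma$-conjugate to $y$ for every $h'\in\mathrm{Sp}_{2g}(W(C_0))$ with $h'\equiv1\pmod{p^n}$.

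The element $h$ lies in the big cell. Its root coordinates have the form $\sum p^l[c_l]$, and its torus coordinates have the form $1+\sum p^l[c_l]$. All the $c_l$ lie in the maximal ideal of $V_0$. Drop the terms with $l\ge n$, and replace the finitely many remaining Teichmüller lifts by variables $T_1,\dots,T_m$. This gives
$$\tilde h\in\mathrm{Sp}_{2g}\bigl(W(k)[[T_1,\dots,T_m]]\bigr),\qquad\tilde h(0)=1.$$

Put $\sigma(T_j)=T_j^p$. By Faltings' construction [Fa, §7], the free module with Frobenius $\tilde hx'\sigma$ has a unique connection making it a Dieudonné crystal. By uniqueness, the symplectic form is horizontal. By de Jong's equivalence between $p$-divisible groups and Dieudonné crystals over $k[[T_1,\dots,T_m]]$ [dJ, Main Theorem 1], this crystal comes from a principally quasi-polarized deformation of $X'[p^\infty]$.

The Serre–Tate theorem and Grothendieck's algebraization theorem now give a morphism
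$$\operatorname{Spec}k[[T_1,\dots,T_m]]\to\mathcal A_g$$
sending the closed point to $X'$.

Since $V_0$ is complete of rank one, we can substitute the original elements $c_l$ for the variables. This gives a $V_0$-point of $\mathcal A_g$ with special fibre $X'$. Its Frobenius matrix is $h'y$ for some $h'\equiv1\pmod{p^n}$. So its generic point lies on the central leaf of $X$, and $X'$ lies in the closure of that leaf. ∎
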